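\documentclass[oneside,a4paper,12pt,reqno]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\bn}{\mathbf n}
\newcommand{\bm}{\mathbf m}
\newcommand{\bu}{\mathbf u}

\begin{document}

\title[A short proof of topological rigidity]{A short proof that finite
entropy characterizes topological rigidity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bhattacharya and Ward proved that all equivariant continuous maps between
two mixing connected Noetherian algebraic $\Z^d$-actions are affine exactly
when the target has finite entropy. We give a short self-contained proof.
One dimension count replaces both the entropy formula and the $L^2$
zero-divisor theorem, and passing to the second difference of the map
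removes the need for van Kampen's theorem.
\end{abstract}
\maketitle

\section{Introduction}

Let $X$ be a compact metrizable abelian group, written additively, and let
$\alpha$ be an action of $\Z^d$ on $X$ by continuous automorphisms. The pair
$\mathsf X=(X,\alpha)$ is an \emph{algebraic $\Z^d$-action}. It is called
\emph{connected} if $X$ is connected, and \emph{mixing} if $\alpha$ is mixing
for Haar measure. A map $f:X_1\to X_2$ between two such systems is
\emph{equivariant} if it intertwines the actions, and \emph{affine} if
$f-f(0)$ is a continuous homomorphism.

Put $\T=\R/\Z$ and $R_d=\Z[u_1^{\pm1},\dots,u_d^{\pm1}]$. A Laurent polynomial
$p=\sum p_{\bn}\bu^{\bn}\in R_d$ acts on the functions $h$ from $X$ to any
abelian group by
$$
p\cdot h=\sum_{\bn\in\Z^d}p_{\bn}\,h\circ\alpha(\bn).
$$
In particular the group $\widehat X$ of continuous homomorphisms $X\to\T$ is
an $R_d$-module, the \emph{dual module}. The system is \emph{Noetherian} if
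$\widehat X$ is finitely generated over $R_d$; this is equivalent to the
Descending Chain Condition~\cite{KS}.

The study of topological rigidity goes back to Arov~\cite{Arov}, Adler and
Palais~\cite{AP} and Walters~\cite{Wal}, who dealt with single
transformations. Bhattacharya~\cite{Bh} treated expansive actions on
connected groups, and Bhattacharya and Ward~\cite{BW} showed that for
Noetherian $\Z^d$-actions the deciding property is finiteness of entropy.
The purpose of this note is to give a simpler proof of their theorem.

\begin{theorem}\label{main}
Let $\mathsf X_1$ and $\mathsf X_2$ be algebraic $\Z^d$-actions, with
$\mathsf X_1$ non-trivial, connected and mixing, and with $\mathsf X_2$
Noetherian. The following are equivalent.
\begin{enumerate}
\item All equivariant continuous maps $X_1\to X_2$ are affine.
\item The topological entropy of $\mathsf X_2$ is finite.
\end{enumerate}
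\end{theorem}

In~\cite{BW} both systems are taken to be connected, mixing and Noetherian;
the extra hypotheses play no role here. The assumption $X_1\neq\{0\}$ is
tacit there, and is clearly needed for $(1)\Rightarrow(2)$.

\begin{example}
The two model cases, both taken from~\cite{BW}, are as follows. The target
with dual module $R_2/(1+u_1+u_2)$ has finite entropy, so it is rigid although
its group is infinite-dimensional. The target with dual module $R_d$ is the
shift on $\T^{\Z^d}$. It receives the equivariant map
$x\mapsto(h(\alpha_1(\bn)x)\bmod1)_{\bn}$ for every continuous $h:X_1\to\R$,
and this map is not affine when $h$ is small and non-constant.
\end{example}

The proof in~\cite{BW} rests on three results: van Kampen's decomposition of
circle-valued maps~\cite{VK}, the absence of zero-divisors in $L^2(\Z^d)$,
and the entropy calculation of Lind, Schmidt and Ward~\cite{LSW}. It then
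produces non-affine maps by an interpolation argument followed by a
deformation argument. Bhattacharya, Ceccherini-Silberstein and
Coornaert~\cite{BCC} extended the rigidity half to other acting groups, again
by means of van Kampen's theorem and the $L^2$ zero-divisor property.

None of these tools is used below. The solutions of a linear recurrence on a
cube of side $N$ form a space of dimension $o(N^d)$. Over a finite field this
bounds the entropy, and over $\R$ it shows that a non-constant continuous real
function on a mixing system satisfies no recurrence. The latter fact gives
both implications of the theorem. For one, it is applied to a real lift of
$f(x+y)-f(x)-f(y)+f(0)$, and for the other it shows that an explicit map is
not affine. We take for granted only Pontryagin duality, the fact that the
characters form an orthonormal basis of $L^2(X)$, and the basic properties of
mixing and of topological entropy.

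Several of the ideas have earlier sources. The reduction to torsion modules,
the statements of Lemmas~\ref{entropy} and~\ref{mixing}, and the construction
of equivariant maps from real functions are due to Bhattacharya and
Ward~\cite{BW}; see Chung and Thom~\cite{CT} for a version of
Lemma~\ref{entropy} for amenable groups. The proof of Lemma~\ref{mixing}
adapts the dimension argument of Elek~\cite{El}. Applying $p$ to a real lift
to obtain bounded integers, as in Lemma~\ref{entropy}, is familiar from the
symbolic coding of algebraic actions (see~\cite{LS}). Lemma~\ref{lift} is
standard topology, and related lifting results are in Scheffer~\cite{Sch}.
The use of the second difference imitates the classical proof that morphisms
of abelian varieties are affine~\cite[\S4]{Mum}.

\section{Algebraic $\Z^d$-actions}

Write $B_N=\{0,\dots,N-1\}^d$. Multiplying $p\in R_d$ by a monomial does not
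affect whether $p\cdot h$ is zero, or whether it is constant. So in this
section we may assume that $p$ is an ordinary polynomial, of degree at most
$r$ in each variable. For a field $K$ and $N>r$, define
$$
P:K^{B_N}\to K^{B_{N-r}},\qquad
(Pv)(\bn)=\sum_{\bm}p_{\bm}v(\bn+\bm).
$$
For any function $h:X\to K$ and any $x\in X$,
\begin{equation}\label{orbit}
P\bigl(h(\alpha(\bn)x)\bigr)_{\bn\in B_N}
=\bigl((p\cdot h)(\alpha(\bn)x)\bigr)_{\bn\in B_{N-r}}.
\end{equation}

\begin{lemma}\label{count}
If $p$ is non-zero over $K$, then $\ker P$ has dimension
$$
D_N=N^d-(N-r)^d=o(N^d).
$$
\end{lemma}

\begin{proof}
Identify vectors with the polynomials having those coefficients. The transpose
of $P$ is then multiplication by $p$. This is injective because
$K[u_1,\dots,u_d]$ is a domain, so $P$ is surjective.
\end{proof}

Fix a metric $\rho$ on $X$. The topological entropy of $\mathsf X$ is
$$
\sup_{\varepsilon>0}\,\limsup_{N\to\infty}N^{-d}\log S_N(\varepsilon),
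$$
where $S_N(\varepsilon)$ is the largest size of a set in which any two
distinct points $x,y$ have $\rho(\alpha(\bn)x,\alpha(\bn)y)\ge\varepsilon$ for
some $\bn\in B_N$. A module is \emph{torsion} if each of its elements is
annihilated by some non-zero $p\in R_d$.

\begin{lemma}\label{entropy}
A Noetherian system $\mathsf X$ has finite entropy if and only if
$\widehat X$ is torsion.
\end{lemma}

\begin{proof}
If $\widehat X$ is not torsion, it contains a copy of $R_d$. Dually,
$\mathsf X$ factors onto the shift on $\T^{\Z^d}$. This contains full shifts
on arbitrarily large finite alphabets, so the entropy is infinite.

If $\widehat X$ is torsion, choose generators $a_1,\dots,a_k$ and a single
$p\ne0$ annihilating all of them. Put $L=\sum|p_{\bm}|$ and let $q>L$ be
prime, so that $p$ is non-zero over $\mathbb F_q$. Let $t_j(x)\in[0,1)$
represent $a_j(x)$, and put $c_j=\lfloor qt_j\rfloor$. Since $p\cdot t_j$ is
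integer-valued,
$$
p\cdot c_j\equiv p\cdot(c_j-qt_j)\pmod q,
$$
and the right-hand side takes integer values in $[-L,L]$. Thus $p\cdot c_j$
takes at most $2L+1$ values in $\mathbb F_q$. By~\eqref{orbit} and
Lemma~\ref{count}, as $x$ varies there are at most $(2L+1)^{N^d}q^{D_N}$
different words $(c_j(\alpha(\bn)x))_{\bn\in B_N}$ for each $j$.

Let $\varepsilon>0$. The functions $a_j\circ\alpha(\bn)$ separate points, so
by compactness we can choose $s$ and $q$ so large that $\rho(x,y)<\varepsilon$
whenever $c_j(\alpha(\bn)x)=c_j(\alpha(\bn)y)$ for all $j$ and all
$\bn\in\{-s,\dots,s\}^d$. Counting words on a cube of side $N+2s$ gives
$$
S_N(\varepsilon)\le\bigl((2L+1)^{(N+2s)^d}q^{D_{N+2s}}\bigr)^k.
$$
Hence the entropy is at most $k\log(2L+1)$.
\end{proof}

\begin{lemma}\label{mixing}
Let $\mathsf X$ be mixing and let $h:X\to\R$ be continuous. If $p\cdot h$ is
constant for some non-zero $p\in R_d$, then $h$ is constant.
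\end{lemma}

\begin{proof}
Subtracting a constant, assume that $\int h=0$. Then $p\cdot h$ has integral
zero, so $p\cdot h=0$. By~\eqref{orbit}, the vector
$(h(\alpha(\bn)x))_{\bn\in B_N}$ lies in $\ker P$ for every $x$. By
Lemma~\ref{count}, the functions $h\circ\alpha(\bn)$, $\bn\in B_N$, therefore
span a subspace $V\subset L^2(X)$ of dimension at most $D_N$. Let $\Pi$ be the
orthogonal projection onto $V$.

Let $\chi=e^{2\pi ia}$ with $0\ne a\in\widehat X$. By mixing, $\chi$ is not
invariant under any $\alpha(\bn)$ with $\bn\ne0$. So the characters
$\chi_{\bn}=\chi\circ\alpha(\bn)$ are distinct, and hence orthonormal. For
$\bn\in B_N$ we have
$\langle h,\chi\rangle=\langle h\circ\alpha(\bn),\chi_{\bn}\rangle
=\langle h\circ\alpha(\bn),\Pi\chi_{\bn}\rangle$, and so
$$
N^d\,|\langle h,\chi\rangle|^2
\le\|h\|_2^2\sum_{\bn\in B_N}\|\Pi\chi_{\bn}\|_2^2
\le\|h\|_2^2\,D_N.
$$
The last step is Bessel's inequality, applied to each vector of an orthonormal
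basis of $V$. Letting $N\to\infty$ gives $\langle h,\chi\rangle=0$. All the
Fourier coefficients of the continuous function $h$ vanish, so $h=0$.
\end{proof}

\section{A lifting lemma}

A continuous map into $\T$ need not lift to $\R$. On a product it does lift,
provided that it vanishes on the two axes.

\begin{lemma}\label{lift}
Let $X$ be connected, and let $G:X\times X\to\T$ be continuous with
$G(x,0)=G(0,y)=0$ for all $x,y$. Then $G=h\bmod1$ for some continuous
$h:X\times X\to\R$.
\end{lemma}

\begin{proof}
Call $y$ \emph{good} if $G(\cdot,y)$ has a continuous lift $h_y:X\to\R$ with
$h_y(0)=0$. Such a lift is unique, since $X$ is connected. Let
$0<\varepsilon<1/2$. If $y$ and $z$ are close enough, then by uniform
continuity $G(\cdot,z)-G(\cdot,y)$ takes values in the arc
$(-\varepsilon,\varepsilon)\bmod1$. It therefore has a continuous lift $g$
with $|g|<\varepsilon$, and $g(0)=0$ because $G(0,\cdot)=0$. So $y$ is good
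if and only if $z$ is, and in that case $h_z=h_y+g$.

The set of good points is thus open and closed. It contains $0$, so it is all
of $X$. The relation $h_z=h_y+g$ also shows that $y\mapsto h_y$ is continuous
in the supremum norm, so we may take $h(x,y)=h_y(x)$.
\end{proof}

\section{Rigidity of equivariant maps}

\begin{proof}[Proof of Theorem~\ref{main}]
Write $M=\widehat{X_2}$. By Lemma~\ref{entropy}, property (2) holds exactly
when $M$ is torsion.

Suppose that $M$ is torsion, and let $f:X_1\to X_2$ be continuous and
equivariant. The map
$$
F(x,y)=f(x+y)-f(x)-f(y)+f(0)
$$
vanishes on both axes. It is equivariant for the diagonal action on
$X_1\times X_1$, which is a connected mixing system. Let $a\in M$, and choose
$p\ne0$ with $p\cdot a=0$. By Lemma~\ref{lift}, $a\circ F$ has a continuous
real lift $h$. Then $p\cdot h$ is a lift of
$$
p\cdot(a\circ F)=(p\cdot a)\circ F=0,
$$
so it is integer-valued, and is constant by connectedness. By
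Lemma~\ref{mixing}, $h$ is constant, and so $a\circ F=a(F(0,0))=0$. This holds
for every $a\in M$. Hence $F=0$, which says that $f$ is affine.

Now suppose that $M$ is not torsion. Then $M$ has a non-zero homomorphism to
the field of fractions of $R_d$. Clearing denominators on a finite generating
set gives a non-zero module homomorphism $\lambda:M\to R_d$. For continuous
$h:X_1\to\R$, define $f:X_1\to X_2$ by
$$
a(f(x))=(\lambda(a)\cdot h)(x)\bmod1\qquad\text{for all }a\in M.
$$
The right-hand side is additive in $a$ and continuous in $x$, so by duality
$f$ is well defined and continuous. It is equivariant because
$\lambda(\bu^{\bn}\cdot a)=\bu^{\bn}\lambda(a)$.

Fix $a$ with $p=\lambda(a)\ne0$. Since $X_1$ is non-trivial, we may choose $h$
non-constant, and scale it so that $|p\cdot h|<1/2$. By Lemma~\ref{mixing},
$p\cdot h$ is not constant. So the image of $a\circ f=p\cdot h\bmod1$ is
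neither a point nor the whole of $\T$. If $f$ were affine, this image would be
a coset of a connected subgroup of $\T$, that is, a point or $\T$. Hence $f$
is not affine.
\end{proof}

\end{document}
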